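\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\def\av{\mathrm{av}}
\def\lin{\mathrm{lin}}
\def\uk{\underline\kappa}
\def\tk{\tilde\kappa}
\def\DD{\mathcal D}
\newcommand{\wk}[1]{\langle #1\rangle}

\title[Crossing a fitness valley in a random environment]{Crossing a fitness valley in a random environment:\\ The price of a pit stop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
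We determine how long a large asexual population needs to cross a fitness valley when its environment switches at random. The model is the individual-based model of adaptive dynamics with carrying capacity $K$ and mutation probability $\mu_K=K^{-1/\alpha}$, driven by a finite Markov chain. In constant environments, and in the periodic ones considered by Esser and Kraut, a valley of width $L$ is crossed in a time $K^{o(1)}/(K\mu_K^L)$. We show that random switching changes the power of $K$. Each intermediate trait has a price, the Cram\'er exponent of its accumulated fitness, and the new power is the cost of an optimal refuelling plan along the mutation graph. We prove this, together with an exponential limit law, for the exit time from the resident state on any finite graph. On a line we obtain exact asymptotics for the time of takeover. For valley traits that occupy separate niches, we find the crossing time for every width.
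\end{abstract}

\maketitle

\section{Introduction}

A population at a local fitness maximum can improve only by passing through traits that selection removes. The time needed to cross such a \emph{fitness valley} governs, for instance, the appearance of resistance mechanisms that require several mutations. Whether a trait is disadvantageous depends on the environment, and experiments show that a change of environment can open a way across a valley \cite{SO}. Weather, the supply of nutrients and the intake of a drug seldom follow an exact schedule. One would therefore like to know the crossing time when the changes are random.

We work with the individual-based model of adaptive dynamics \cite{FM,Cha}, with a large carrying capacity $K$ and mutation probability $\mu_K=K^{-1/\alpha}$; see \cite{CKS,BK} for this regime. In a constant environment, Bovier, Coquille and Smadi \cite{BCS} proved that a valley of width $L>\alpha$ is crossed after an exponential time of order $1/(K\mu_K^L)$. Esser and Kraut \cite{EK24} extended this to finite graphs, where $L$ is the distance to the nearest fit trait. In \cite{EK} they considered periodic environments with phases of length $1\ll\lambda_K\ll\ln K$. They found the same time scale if the valley traits are unfit in every phase. For two phases and one \emph{pit stop}, a valley trait that is fit in one phase, they found an acceleration by a factor $e^{O(\lambda_K)}=K^{o(1)}$. In all of these results, the power of $K$ is fixed by the width of the valley.

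We show that this is no longer true in a random environment. Over the long waiting time for a crossing, the environment produces favourable stretches of length proportional to $\ln K$, and these multiply a valley population by a power of $K$. The cost of such a stretch is measured by one number $\kappa_v$ per trait, which we call its \emph{price}. On a line, as long as no valley trait becomes macroscopic first, the classical exponent $(L-\alpha)/\alpha$ of the crossing time is replaced by
\begin{equation}\label{eq:intro}
\gamma=\frac1\alpha\int_\alpha^L\min\{1,\kappa_v:1\le v\le x\}\,\dd x .
\end{equation}
Theorem \ref{T1} gives the exponent and the exponential law of the exit time from the resident state. It allows any finite mutation graph, any competition kernel, any number of phases and pit stops, and both a fixed switching speed and the slow regime of \cite{EK}. Theorem \ref{T2} gives exact asymptotics for the takeover on a line. Theorem \ref{T3} treats valleys so wide that the valley traits saturate before the crossing. To our knowledge, these are the first results on the time scale of valley crossing in this model with a random environment.

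Several ingredients have a history. Cram\'er exponents describe the tails of affine recursions \cite{Kes,Gol} and of branching processes with immigration in random environments \cite{KKS,BaKe}. The minimum of such exponents appears for triangular recursions \cite{MS,DM}. They also govern extinction times under random switching \cite{PS}. Two-type competition under switching is studied in \cite{BL}, and invasion of a cyclic resident in \cite{BMST}. Our problem differs from the tail problems in that the coupling $\mu_K$ between traits vanishes and survival probabilities saturate at one. A crossing therefore consists of a sequence of separate large deviations, and different prices enter one exponent. We use Goldie's implicit renewal argument \cite{Gol} in a form that is uniform in $K$, the blocking method of extreme value theory \cite{LLR}, and the loss-of-memory approach to metastability \cite{CGOV}. The optimisation in Theorem \ref{T3} is a form of the gas station problem \cite{KMM}.

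Section \ref{S2} introduces the model and states the results. Section \ref{S3} explains them and discusses their consequences and limits. Section \ref{S4} contains the proofs. The appendix provides estimates for the environment, for birth death processes and for renewal equations.

\section{Model and Results}\label{S2}

\subsection{Model introduction: Adaptive dynamics in a Markovian environment}

Let $V$ be a finite set of traits that contains the resident trait $0$. The environment $(\xi_t)$ is a Markov chain on the phases $\{1,\dots,\ell\}$ with generator $Q/\lambda_K$. Here $Q$ is irreducible with stationary law $\pi$. We consider two regimes:
\[
\lambda_K=1\quad(\emph{moderate switching}),\qquad 1\ll\lambda_K\ll\ln K\quad(\emph{slow switching}).
\]
Let $N_v(t)$ be the number of individuals of trait $v$. While $\xi_t=i$, each of them
\begin{itemize}
\item gives birth at rate $b^i_v>0$; the child has trait $v$, except that with probability $\mu=\mu_K=K^{-1/\alpha}$, $\alpha>0$, its trait is drawn from a law $m_{v,\cdot}$ on $V$,
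\item dies at rate $d^i_v+\sum_uc^i_{v,u}N_u(t)/K$, where $d^i_v,c^i_{v,u}\ge0$ and $c^i_{v,v}>0$.
\end{itemize}
We write $b_v(t)=b_v^{\xi_t}$ and so on, and set $\bar n^i_v=(b^i_v-d^i_v)/c^i_{v,v}$. Let $n_-$ and $n_+$ be the smallest and largest of the $\bar n^i_0$, and $I=[n_-/2,2n_+]$. The process starts from $\xi_0=1$, $N_0(0)=\lfloor\bar n_0^1K\rfloor$ and $N_v(0)=0$ for $v\ne0$.

In the absence of mutants, $N_0/K$ follows the solution of
\begin{equation}\label{eq:logistic}
\dot n=(b_0(t)-d_0(t)-c_{0,0}(t)n)\,n,\qquad n(0)=\bar n_0^1 .
\end{equation}
The pair $X_t=(\xi_t,n(t))$ is a Markov process on $\{1,\dots,\ell\}\times I$.

\begin{definition}[Invasion fitness and price]
For $v\neq0$ let
\[
f_v(t)=b_v(t)-d_v(t)-c_{v,0}(t)n(t),\qquad S_v(s,t)=\int_s^tf_v(u)\,\dd u,\qquad f^i_v=b^i_v-d^i_v-c^i_{v,0}\bar n^i_0 .
\]
The \emph{average fitness} $f^\av_v$ is the almost sure limit of $S_v(0,t)/t$ for moderate switching, and $\sum_i\pi_if^i_v$ for slow switching. The trait is \emph{fit} if $f^\av_v>0$ and \emph{unfit} if $f^\av_v<0$. Its \emph{price} is
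\[
\kappa_v=\sup\{\theta\ge0:\Lambda_v(\theta)\le0\}\in[0,\infty],\qquad\text{where}\quad\Lambda_v(\theta)=\lim_{t\to\infty}\frac1t\ln\E\,e^{\theta S_v(0,t)} .
\]
An unfit trait is a \emph{pit stop} if its price is bounded as $K\to\infty$, and \emph{barren} otherwise.
\end{definition}

The limits exist by Lemma \ref{A:env}. Fit traits have price $0$. Every unfit trait with $f_v^i>0$ in some phase is a pit stop. If $\bar n_0^i$ does not depend on $i$, then $\Lambda_v(\theta)$ is the Perron root of $Q/\lambda_K+\theta\operatorname{diag}(f^i_v)$. The following assumption holds throughout.

\begin{assumption}[Landscape]\label{Ass1}\leavevmode
\begin{enumerate}
\item $\bar n_0^i>0$ for all $i$.
\item $f^\av_v\ne0$ and $\max_if^i_v\neq0$ for all $v\ne0$.
\item Some fit trait can be reached from $0$ by a sequence of mutations.
\end{enumerate}
\end{assumption}

\subsection{Main Result 1: Leaving the resident state}

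The \emph{exit time} is
\[
T=\inf\Big\{t\ge0:\sum_{v\ne0}N_v(t)\ge\eps K\ \text{ or }\ N_0(t)/K\notin I\Big\}.
\]
The second alternative serves only to make $\E T$ finite.

A \emph{route} of length $k\ge1$ is a sequence $\omega=(v_0,\dots,v_k)$ with $v_0=0$ and $m_{v_{j-1},v_j}>0$, in which $v_1,\dots,v_{k-1}$ are unfit and $v_k\neq0$. Traits may be repeated. Set $\uk_0=1$ and $\uk_j=\min\{1,\kappa_{v_1},\dots,\kappa_{v_j}\}$, and define
\begin{equation}\label{eq:cost}
\rho(\omega)=\frac1\alpha\int_\alpha^{k\vee\alpha}\uk_{\lfloor x\rfloor}\,\dd x,\qquad
\Gamma(\omega)=\rho(\omega)+\kappa_{v_k}\min\Big\{\frac k\alpha,1\Big\},\qquad
\gamma_K=\min_\omega\Gamma(\omega).
\end{equation}
We write $\omega_j=(v_0,\dots,v_j)$. For moderate switching, $\gamma_K=\gamma$ does not depend on $K$.

\begin{theorem}\label{T1}
For every sufficiently small $\eps>0$, the following holds in both regimes.
\begin{enumerate}[label=(\alph*)]
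\item There is $C<\infty$ such that $(\ln K)^{-C}K^{\gamma_K}\le\E T\le(\ln K)^CK^{\gamma_K}$ for large $K$. With probability tending to one, the exit is caused by the mutants.
\item If $K^{\gamma_K}$ grows faster than every power of $\ln K$, then $T/\E T$ converges in law to a standard exponential variable.
\end{enumerate}
\end{theorem}

The hypothesis of (b) holds if there is no fit trait within distance $\alpha$ of $0$ and $\lambda_K\ll\ln K/\ln\ln K$. It holds for all admissible $\lambda_K$ if there is no pit stop within that distance either.

\subsection{Main Result 2: The exact rate of takeover}

By a \emph{linear valley} we mean that $V=\{0,\dots,L\}$ with $L>\alpha$, that $m_{v,v+1}=1$ for $v<L$ and $m_{L,L}=1$, and that $L$ is the only fit trait. The routes are then $\omega_v=(0,\dots,v)$, and $\Gamma(\omega_L)$ is given by \eqref{eq:intro}. As in \cite{EK}, let
\[
T_{\rm inv}=\inf\Big\{t\ge0:\big|N_L(t)/K-\bar n_L^{\xi_t}\big|<\eps\ \text{ and }\ \sum_{v<L}N_v(t)<\eps K\Big\}.
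\]

\begin{assumption}[Takeover]\label{Ass2}\leavevmode
\begin{enumerate}
\item $\Gamma(\omega_v)>\Gamma(\omega_L)$ for $1\le v<L$.
\item $\alpha\notin\mathbb N$, and $\kappa_v\ne\uk_{v-1}$ for $1\le v<L$.
\item In some phase $i$, $f^i_L>0$ and $b^i_0-d^i_0-c^i_{0,L}\bar n^i_L<0$.
\end{enumerate}
\end{assumption}

Condition (i) says that the crossing is the cheapest way out. It holds, for example, if all pit stops $v$ satisfy $L-v<\alpha$. Condition (ii) excludes ties, and (iii) says that $L$ excludes $0$ in at least one phase.

\begin{theorem}\label{T2}
Consider a linear valley with moderate switching under Assumption \ref{Ass2}, and let $\gamma$ be given by \eqref{eq:intro}. There is a constant $R\in(0,\infty)$ such that, for all sufficiently small $\eps>0$ and all $s\geq0$,
\[
\lim_{K\to\infty}\P\big(T_{\rm inv}>sK^\gamma\big)=e^{-Rs}.
\]
\end{theorem}

\subsection{Main Result 3: Valleys of arbitrary width}

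In a wide valley, Assumption \ref{Ass2}(i) can fail. A pit stop then becomes macroscopic before $L$ appears. We can follow the process through all such outbreaks if the valley traits occupy separate niches, so that they limit only themselves.

Let $\hat T$ be the first time at which $N_L\ge\eps K$, or $N_0/K\notin I$, or a valley trait exceeds $\bar CK$, where $\bar C$ is a large constant.

\begin{theorem}\label{T3}
Consider a linear valley with $c^i_{u,v}=0$ for all $i$, all $1\le v<L$ and all $u\ne v$. Set
\begin{equation}\label{eq:tank}
\hat\gamma_K=\frac1\alpha\int_\alpha^L\min\{1,\kappa_v:x-\alpha<v\le x\}\,\dd x .
\end{equation}
In both regimes, Theorem \ref{T1} holds with $(\hat T,\hat\gamma_K)$ in place of $(T,\gamma_K)$, and $N_L(\hat T)\ge\eps K$ with probability tending to one.
\end{theorem}

\section{Heuristics and Discussion}\label{S3}

\subsection{Explanation of the main results}

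A subpopulation of size $\mu^{-h}$ can afford $h$ successive mutations. We think of it as carrying $h$ units of fuel. The resident carries $\alpha$ units, and each mutation uses one.

A missing unit can be obtained in two ways. A single individual can be lucky and mutate, which has probability of order $\mu^1$. Alternatively, the environment can multiply the population of trait $v$ by $1/\mu$, which has probability of order $\mu^{\kappa_v}$. A lineage has one trait at a time, so its purchases at different traits use disjoint time intervals and their probabilities multiply. Fuel can be carried forward but not backward. Each unit is therefore bought at the lowest price seen so far, which gives $\rho(\omega)$.

The second term of $\Gamma(\omega)$ is the cost of growing to size $K$ at the end of the route. It vanishes if the last trait is fit. Finally, populations cannot exceed order $K$, so the tank holds only $\alpha$ units. If a full tank does not end the process, every unit must be bought within distance $\alpha$ of where it is used. This gives \eqref{eq:tank}.

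\subsection{Consequences}

\subsubsection{Random against periodic switching}
Take the pit stop setting of \cite{EK}: two phases, $\bar n_0^1=\bar n_0^2$, and a single pit stop $w>\alpha$ with $f^1_w>0>f_w^2$. Replace the phase lengths $\lambda_KT_1$ and $\lambda_KT_2$ by exponential variables with the same means. A $2\times2$ determinant gives
\[
\kappa_w=\frac1{\lambda_K}\Big(\frac1{T_1f^1_w}-\frac1{T_2|f^2_w|}\Big),\qquad\text{and so}\qquad
\E T=\frac{(\ln K)^{O(1)}}{K\mu^{\,w+\kappa_w\min\{L-w,\alpha\}}}.
\]
For slow switching the time scale is $K^{o(1)}/(K\mu^w)$, whereas the periodic one is $K^{o(1)}/(K\mu^L)$. At the level of powers of $K$, the part of the valley behind the pit stop has disappeared.

\subsubsection{Shortest paths need not be optimal}
Let $\alpha=9/2$ and take a linear valley with $L=7$ and barren valley traits. Attach a pit stop $s$ of price $\kappa<1/2$ to trait $4$, with mutations in both directions. Then $\alpha\Gamma$ equals $5/2$ for the direct route, and $1/2+9\kappa/2$ for the route ending at $s$. The route $(0,1,2,3,4,s,4,5,6,7)$ has $\alpha\Gamma=1/2+4\kappa$ and is optimal. A dead end of the graph thus sets the time scale.

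\subsection{What is not covered}

If some inequality in Assumption \ref{Ass2}(i) is reversed, then Lemma \ref{L:mom} and Theorem \ref{T1} show that the valley traits reach size $K/(\ln K)^4$ before any $L$-mutant is born. For a general competition kernel, an outbreak can change the resident and with it all prices. We do not describe the process after that point, except in Theorem \ref{T3}. Ties between prices are allowed in Theorems \ref{T1} and \ref{T3}. In Theorem \ref{T2} we expect them to produce logarithmic factors, as in \cite{DM}. The constant $R$ is constructed as a limit, and in general we have no closed formula for it; see Remark \ref{R:R} for a case where we do.

\section{Proofs}\label{S4}

All statements are for large $K$. Constants $c,C>0$ may change from line to line and do not depend on $K$ or on the initial state. In error terms $C\eps$ and $C\eta$, they do not depend on $\eps$ or $\eta$ either. We write $a\preceq b$ if $a\le(\ln K)^Cb$. ``Quenched'' means conditional on the environment, and ``w.h.p.'' means with probability tending to one. We set
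\[
A_0=|V|/\alpha+1,\qquad\Theta=A_0(1+\alpha),\qquad\eta_K=(\ln K)^{-4},\qquad t_K=(\ln K)^4 .
\]

Let $\DD$ be the set of states $z=(\xi,N)$ in which the exit has not occurred. Under $\P_z$ we start \eqref{eq:logistic} from $N_0(0)/K$. We write $\P_x$ for the law of $X$ started at $x$. Let $\sigma$ be the first time at which a fit individual is present, and
\[
T_\eta=\inf\Big\{t:\sum_{v\ne0}N_v(t)\ge\eta K\Big\}.
\]
By Lemma \ref{A:res}, $|N_0/K-n|\le C\eta$ until $T_\eta\wedge K^{A_0}$, outside an event of probability $e^{-K^{1/4}}$ that we ignore. Until that time, the death rate of a mutant of trait $v$ is $d_v+c_{v,0}n+O(\eta)$. Comparisons with branching processes are made by using common Poisson measures, as in \cite[Section 4.1]{EK}.

\subsection{Proof of Theorem \ref{T1}}

There are three steps:
\begin{itemize}
\item fractional moments show that no route is cheaper than $\Gamma$ predicts;
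\item an explicit plan realises the cost $\gamma_K$ from every state;
\item an exact coupling shows that the process forgets its initial state.
\end{itemize}

We first bound the length of the routes that matter. A shortest path to a fit trait is a route, so $\gamma_K\le|V|/\alpha$. Let $k_0=|V|(|V|+\lceil\alpha\rceil)$, and let $\omega$ have length at least $k_0$. The sequence $(\uk_j)_{j<k_0}$ takes at most $|V|$ values. Hence one value is taken at least $|V|+\lceil\alpha\rceil$ times in a row, for the first time at an index $j$, say. If this value is $1$, then $\rho(\omega)\ge|V|/\alpha$. Otherwise it is $\kappa_{v_j}$, and
\[
\rho(\omega)\ge\frac1\alpha\int_\alpha^{j+\alpha}\uk_{\lfloor x\rfloor}\,\dd x=\Gamma(\omega_j).
\]
So routes of length at least $k_0$ satisfy $\rho(\omega)\ge\gamma_K$, and the minimum in \eqref{eq:cost} is attained by a route of length less than $k_0$.

\subsubsection{The exit is not too early}

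Let $\bar b=\max b^i_v$. We define a branching process $Z$ whose types are the routes of length at most $k_0$. The trivial route $(0)$ has constant size $2n_+K$. An individual whose route ends in $v\neq0$ has clonal births at rate $b_v(t)$ and dies at rate $d_v(t)+c_{v,0}(t)(n(t)-C\eta_K)$. Every individual produces a \emph{founder} of each one-step extension of its route at rate $\bar b\mu$. Label the mutants of $N$ by their mutational history since their last resident ancestor. They are then dominated by $Z$ until $T_{\eta_K}$, or until a founder appears whose route ends in a fit trait or has length $k_0$.

Fix a route $\omega$ of length $k$. For $a\in\mathbb N_0$, let $M_j(a)$ be the number of founders of type $\omega_j$ born in $[a,a+1)$. Let $Y_j(a)$ be the number of individuals of that type alive at some time in $[a,a+1]$, with $Y_0=2n_+K$.

\begin{lemma}\label{L:mom}
Uniformly in $a$ and $x\in(0,1]$, we have $\P(M_k(a)\ge1)\preceq K^{-\rho(\omega)}$. If $v_k$ is unfit, then also
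\[
\P(Y_k(a)\ge xK)\preceq x^{-\Theta}K^{-\min\{A_0,\Gamma(\omega_1),\dots,\Gamma(\omega_k)\}} .
\]
\end{lemma}

\begin{proof}
For unfit $v$ let $\tk_v=(1-1/\ln K)(\kappa_v\wedge\Theta)$. Replacing $\kappa_v\wedge\Theta$ by $\tk_v$ changes the powers of $K$ below only by bounded factors, and we do so without further mention. Let $\theta_*=1\wedge\min_v\tk_v\ge c/\lambda_K$. By Lemma \ref{A:env}(d) and convexity,
\[
\Lambda_v(\theta)\le-c/(\ln K)^2\qquad\text{for }\theta\in[\theta_*,\tk_v].
\]
This dominates the error $C\eta_K$ in the growth rate.

Write $\|Y\|_\theta=\sup_a\E[Y(a)^\theta]$, with no root taken. Lemma \ref{A:mom} gives
\begin{equation}\label{eq:U1}
\|Y_j\|_\theta\preceq\|M_j\|_\theta,\qquad\theta\in[\theta_*,\tk_{v_j}].
\end{equation}
Given the environment and the individuals of type $\omega_j$, the variable $M_{j+1}(a)$ is Poisson with mean at most $\bar b\mu Y_j(a)$. Therefore
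\begin{equation}\label{eq:U2}
\|M_{j+1}\|_\theta\le C\mu^\theta\|Y_j\|_\theta+C\mu\|Y_j\|_1\mathbf 1_{\theta>1},\qquad 0<\theta\le\Theta .
\end{equation}
Since $M_j$ is integer valued, $\|M_j\|_\theta$ is nondecreasing in $\theta$.

The first claim is trivial if $k\le\alpha$. Otherwise let $j_0=\lfloor\alpha\rfloor$. Applying \eqref{eq:U1} and \eqref{eq:U2} with the exponent $\uk_{j_0}$ gives $\|M_{j_0+1}\|_{\uk_{j_0}}\preceq(K\mu^{j_0+1})^{\uk_{j_0}}$. For $j_0<j<k$ we lower the exponent at each step:
\[
\|M_{j+1}\|_{\uk_j}\preceq\mu^{\uk_j}\|M_j\|_{\uk_j}\le\mu^{\uk_j}\|M_j\|_{\uk_{j-1}} .
\]
Thus $\|M_k\|_{\uk_{k-1}}\preceq K^{-\rho(\omega)}$, which proves the first claim.

For the second, let $\vartheta=\min_{1\le j\le k}\tk_{v_j}$. We show that
\begin{equation}\label{eq:U3}
\|Y_k\|_\vartheta\preceq K^{\vartheta(1-k/\alpha)_+-\rho(\omega)} .
\end{equation}
If $\vartheta\le1$ and $k>\alpha$, this follows from the bound on $M_k$ and \eqref{eq:U1}. If $\vartheta\le1$ and $k\le\alpha$, use the exponent $\vartheta$ at every step. If $\vartheta>1$, induction gives $\|Y_j\|_1\preceq K\mu^j$ and $\|Y_j\|_\vartheta\preceq(K\mu^j)^\vartheta+K\mu^j$. This is \eqref{eq:U3}, because now $\rho(\omega)=(k/\alpha-1)_+$.

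Markov's inequality gives the claim with the exponent $\rho(\omega)+\vartheta\min\{k/\alpha,1\}$. If the cheapest trait $v_j$ has price at most $\Theta$, this exponent is at least $\Gamma(\omega_j)$. Otherwise it is at least $A_0$.
\end{proof}

Take $x=c\eta_K$ and sum over $a$ and over the finitely many routes. Routes that end in a fit trait or have length $k_0$ satisfy $\rho\ge\gamma_K$. Hence
\begin{equation}\label{eq:early}
\P(T\wedge\sigma\le t)\preceq(1+t)K^{-\gamma_K},\qquad t\le K^{A_0}.
\end{equation}
Moreover $T\ge1$ w.h.p., since the expected number of mutants born before time $1\wedge T$ is $O(\mu K)$. Together these give $\E T\succeq K^{\gamma_K}$.

\subsubsection{The exit is not too late}

Until $T_{\eta_K}$, the mutants dominate a branching process $Z^-$ with types in $V\setminus\{0\}$. It has the same birth and mutation rates as $N$, death rates $d_v+c_{v,0}n+C\eta_K$, and immigration at rates $cK\mu m_{0,v}$.

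Let $\omega$ be a route of bounded length $k$. A \emph{plan} assigns each $x\in(\alpha,k)$ either to \emph{luck}, at price $1$, or to an index $j\le x$ for which $v_j$ is a pit stop, at price $\kappa_{v_j}$. We require that, if $x$ is assigned to $j$, then no point of $[j,x]$ is assigned to luck. The \emph{cost} of the plan is $1/\alpha$ times the integral of the price.

\begin{lemma}\label{L:plan}
Consider a plan of cost $g$. From any initial state, with probability $\succeq K^{-g}$, the process $Z^-$ contains at some time before $t_K/2$ a nonzero number $\succeq K^{(1-k/\alpha)_+}$ of individuals of trait $v_k$.
\end{lemma}

\begin{proof}
Let $h_j$ be $(\alpha-j)_+$ plus the length of the set of $x>j$ that are assigned to indices at most $j$. We successively reach a nonzero number $\succeq K^{h_j/\alpha}$ of individuals of trait $v_j$. For $j=0$ these are the residents.

If no part of $(j,j+1)$ is assigned to luck, then $h_j\ge1$. Otherwise, by the requirement on plans, the part assigned to luck has length $1-h_j$. In one unit of time, each individual of trait $v_j$ independently leaves a living child of trait $v_{j+1}$ with quenched probability at least $c\mu$. The same bound applies to the immigration if $j=0$. So with probability $\succeq K^{-(1-h_j)_+/\alpha}$ we obtain a nonzero number $\succeq K^{(h_j-1)_+/\alpha}$ of such children.

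Let $h$ be the length assigned to $j+1$. If $h>0$, Lemma \ref{A:fuel} multiplies the number of children by $K^{h/\alpha}$ with probability $\succeq K^{-\kappa_{v_{j+1}}h/\alpha}$. Since $h_{j+1}=(h_j-1)_++h$, this completes the step. Each step takes a time $O((\ln K)^3)$, and the probabilities multiply by the strong Markov property.
\end{proof}

\begin{lemma}\label{L:late}
The following bounds hold uniformly in $z\in\DD$.
\begin{enumerate}[label=(\alph*)]
\item If $z$ contains a fit individual, or at least $\eta_KK/|V|$ individuals of some pit stop, then $\P_z(T\le t_K)\succeq1$.
\item $\P_z(T\le3t_K)\succeq K^{-\gamma_K}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Before $T$, the trait in question dominates a birth death process in which $d_v$ is increased by $C\eps$. For small $\eps$, this change leaves fit traits fit and pit stops pit stops, by Lemma \ref{A:env}. Apply Lemma \ref{A:fuel} with $y=K$ in the first case and $y=|V|/\eta_K$ in the second.

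(b) Take an optimal route. Assign $x$ to a cheapest index $j\le x$ if $\uk_{\lfloor x\rfloor}<1$, and to luck otherwise. This is a plan of cost $\rho(\omega)$. Follow it, and then apply Lemma \ref{A:fuel} at $v_k$ with $y=K^{\min\{k/\alpha,1\}}$. The trait $v_k$ is not barren, because $\Gamma(\omega)$ is bounded. We obtain, uniformly in $z$,
\begin{equation}\label{eq:stage1}
\P_z(T\wedge T_{\eta_K}\le t_K)\succeq K^{-\gamma_K}.
\end{equation}

Before $T$, an unfit trait $v$ is dominated by a birth death process $\bar Z_v$ with net growth rate $f_v+C\eps$, immigration rate $C\mu K$ and at most $CK$ initial individuals. If $v$ is barren and $\eps$ is small, Lemma \ref{A:mom} applies to $\bar Z_v$ with $\theta=\Theta$. It shows that $\bar Z_v$ exceeds $\eta_KK/|V|$ during $[t_K,2t_K]$ with probability $\preceq(\mu+1/K)^\Theta\preceq K^{-A_0}$.

Now use \eqref{eq:stage1} from time $t_K$ on, and recall that $A_0\geq\gamma_K+1$. With probability $\succeq K^{-\gamma_K}$, by time $2t_K$ the process has either exited or visited a state as in (a). This proves (b).
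\end{proof}

Lemma \ref{L:late}(b) and the Markov property give $\E T\preceq K^{\gamma_K}$. In particular $T\le K^{A_0}$ w.h.p. By Lemma \ref{A:res} with $\eta=\eps$, the resident w.h.p.\ does not leave $I$ first. This proves Theorem \ref{T1}(a).

\subsubsection{Loss of memory}

Fix $c_1>0$ with $f^\av_v\le-3c_1$ for all unfit $v$ and $c^i_{0,0}n_-/2\ge3c_1$ for all $i$. We take $\eps$ so small that the error terms $C\eps$ below are at most $c_1$. Put $u_1=\ln K/(\alpha c_1)$ and $u_2=u_1+2\ln K/c_1$. We call $z\in\DD$ \emph{quiet} if $\P_z(T\wedge\sigma\le u_2)\le1/\ln K$.

\begin{lemma}\label{L:couple}
Uniformly over quiet $z$ and $z'$, the total variation distance between the laws of $T$ under $\P_z$ and $\P_{z'}$ tends to zero.
\end{lemma}

\begin{proof}
Run the two environments independently until they meet, and together afterwards. Given the environments, couple the populations $N$ and $N'$ so that each kind of jump occurs simultaneously at the smaller of the two rates.

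Let $\delta=\min\{1/2,1/(4\alpha)\}$. By $\lambda_K\ll\ln K$ and Lemma \ref{A:env}(c), w.h.p.\ the environments meet before $u_1/2$ and both satisfy
\begin{equation}\label{eq:calm}
S_v(s,t)\le-3c_1(t-s)+\delta\ln K\qquad\text{for unfit $v$ and }0\le s\le t\le u_2 .
\end{equation}
We condition on such environments. Then $|n-n'|\le\eps$ after time $u_1$, by Lemma \ref{A:env}(a).

Let $\tau$ be the first time at which, in either copy, one of the following happens: the exit; the birth of a fit individual; a failure of the bound in Lemma \ref{A:res} with $\eta=\eps$; or, after time $u_1$, an unfit trait exceeding $\mu K^{1+2\delta}$. By \eqref{eq:calm}, the process $\bar Z_v$ from the last proof has quenched mean at most
\[
CK^\delta(Ke^{-2c_1t}+\mu K)\le C\mu K^{1+\delta},\qquad t\in[u_1,u_2].
\]
Up to a constant, the same bound holds for the number of individuals alive during a unit interval. Markov's inequality and quietness now give $\tau>u_2$ w.h.p.

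Let $D=N-N'$, and let $y_v(t)$ be the quenched mean of $|D_v(t)|\mathbf 1_{t<\tau}$. After time $u_1$, the total death rates of trait $v$ in the two copies differ by
\[
D_v\Big(d_v+\sum_uc_{v,u}\frac{N_u}K\Big)+\frac{N_v'}K\sum_uc_{v,u}D_u .
\]
The birth rates differ by $b_vD_v+O(\mu\sum_u|D_u|)$. For unfit $v$ and $t\in[u_1,u_2]$ we therefore have
\[
\dot y_v\le(f_v+c_1)y_v+C\mu K^{2\delta}\sum_uy_u,\qquad
\dot y_0\le(b_0-d_0-2c_{0,0}n+c_1)y_0+C\sum_{u\ne0}y_u .
\]
By \eqref{eq:logistic},
\[
\int_s^t(b_0-d_0-2c_{0,0}n)=\ln\frac{n(t)}{n(s)}-\int_s^tc_{0,0}n\le C-3c_1(t-s).
\]
Let $\bar y_0$ and $\bar y$ be the suprema over $[u_1,u_2]$ of $e^{c_1(t-u_1)}y_0(t)$ and of $e^{c_1(t-u_1)}\sum_{v\ne0}y_v(t)$. Variation of constants and \eqref{eq:calm} give
\[
\bar y_0\le CK+C\bar y,\qquad\bar y\le CK^{1+\delta}+C\mu K^{3\delta}(\bar y+\bar y_0).
\]
Since $\mu K^{3\delta}\to0$, both are at most $CK^{1+\delta}$. Hence $\sum_vy_v(u_2)\le CK^{\delta-1}\to0$. As $D$ is integer valued, the two copies coincide w.h.p.\ at time $u_2$, before either has exited. They then stay together.
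\end{proof}

Assume the hypothesis of Theorem \ref{T1}(b), and let $F(t)=\P(T>t)$. By \eqref{eq:early}, the initial state is quiet. By Lemma \ref{L:late}(a), from a state that is not quiet the exit occurs within time $u_2+t_K$ with probability $\succeq1$. By repetition, there is $s_K\preceq1$ such that, from any state, the process w.h.p.\ exits or visits a quiet state within time $s_K$. Lemma \ref{L:couple} and the strong Markov property give, uniformly in $s$, $t$ and $z$,
\begin{gather*}
\P_z(T>t+s_K)\le F(t)+o(1),\\
F(s+t+s_K)\le F(s)F(t)+o(1),\qquad F(s+t)\ge F(s+s_K)F(t)-o(1).
\end{gather*}
The function $F$ is continuous, so we can choose $\beta_K$ with $F(\beta_K)=1/e$. By \eqref{eq:early}, $s_K=o(\beta_K)$. Every subsequential limit $G$ of $F(\beta_K\,\cdot)$ thus satisfies $G(s+t)=G(s)G(t)$ at continuity points, and $G(1-)\ge1/e\ge G(1+)$. So $G(t)=e^{-t}$. The first inequality gives $\sup_z\P_z(T>2\beta_K)\le1/2$. Hence $T/\beta_K$ is uniformly integrable and $\E T\sim\beta_K$. This completes the proof of Theorem \ref{T1}.

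\subsection{Proof of Theorem \ref{T2}}

We study the quenched probability that a mutant founds a family that never dies out. The steps are as follows:
\begin{itemize}
\item we linearise this probability at all traits whose price is not a record low;
\item we find its tail at the records, by induction from $L$ downwards;
\item we deduce the rate at which successful families appear;
\item we return to the process $N$ and treat the takeover.
\end{itemize}
We use the notation of Appendix \ref{A:ren}: the regeneration times $\tau_k$ with $\tau=\tau_1$, the operators $G_v$ and $G_v^r$, and the quantities $[g]_\theta$ and $\wk g_\theta$. Until Lemma \ref{L:rate} is proved, $\P$ is the law of $X$ started at the regeneration point.

\subsubsection{Survival probabilities}

Let $\eta=K^{-\delta}$ with a small $\delta>0$. Until $T_\eta$ we have $Z^-\le N\le Z^+$ for the mutant traits. Here $Z^\pm$ are branching processes with the birth and mutation rates of $N$, with death rates $d_v+c_{v,0}n+O(\eta)$ that depend only on $X_t$, and with immigration into trait $1$ at rate $K\mu b_0(n\pm C\eta)$. We treat both signs at once. None of the limits below depends on the sign or on $\delta$.

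Call an individual \emph{successful} if its family never dies out. Let $p_v(t)$ be the quenched probability that an individual of trait $v$ alive at time $t$ is successful. It is a function of $(X_s)_{s\ge t}$. For $v<L$, the backward equation reads
\begin{equation}\label{eq:ric}
-\dot p_v=f_vp_v+b_v(\mu p_{v+1}-p_v^2+e_v),\qquad|e_v|\le C\eta p_v .
\end{equation}
Since $p_v\le1$ and $S_v(t,\infty)=-\infty$, this gives
\begin{equation}\label{eq:ricint}
p_v=G_v(\mu p_{v+1}-p_v^2+e_v).
\end{equation}
By \eqref{eq:kendall} and dominated convergence, $p_L$ converges almost surely and locally uniformly to
\[
p^0_L(t)=\Big(\int_t^\infty b_L(s)e^{-S_L(t,s)}\dd s\Big)^{-1}>0 .
\]
Equation \eqref{eq:ric} also gives $-\dot p_v\ge-Cp_v+c\mu p_{v+1}$. As $\tau\ge1$, we obtain on the event $\{\tau\le t_0\}$ of Lemma \ref{A:reg} that
\begin{equation}\label{eq:ND}
p_u(t)\ge c\mu^{w-u}p_w(\tau)\qquad\text{for }t\in[0,1/2]\text{ and }u\le w .
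\end{equation}
Note that $p_w(\tau)$ is independent of this event and has the law of $p_w(0)$.

Call $w$ a \emph{record} if $\kappa_w<\uk_{w-1}$. In particular, $L$ is a record. Among the records below $\alpha$ we keep only the last one. For a record $w<L$, let $w'$ be the next record. Then $w'>\alpha$. By Assumption \ref{Ass2}(ii), $\kappa_u>\kappa_w$ for all $u<w'$ with $u\neq w$. Define
\[
s_w=\max\{1,K\mu^w\},\qquad y_w=s_wp_w,\qquad\zeta_w=s_w\mu^{w'-w},\qquad\chi_w=\zeta_w^{\kappa_w}\chi_{w'},
\]
with $y_L=p_L$ and $\chi_L=1$. Each $\zeta_w$ is a negative power of $K$.

A \emph{local functional of order $\theta$} is a bounded function $\Psi(X,g)$, not depending on $K$, of the restrictions of $X$ and of a continuous $g\ge0$ to a fixed interval $[0,r]$. We require that $\Psi$ be uniformly continuous in $g$ for the supremum norm $|g|_r$, uniformly in $X$, and that $|\Psi|\le C|g|_r^\theta$. When $\Psi$ is evaluated only at $g\le1$, we may replace $g$ by $g\wedge1$ to obtain these properties.

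\begin{lemma}\label{L:rec}
Every record $w$ has the following properties.
\begin{enumerate}
\item If $w<L$, then $\wk{y_w}_{\kappa_w}\le C\chi_w$.
\item $\P(y_w(0)>c)\ge c\chi_w$.
\item For every local functional $\Psi$ of order $\theta>\kappa_w$, the ratio $\E\Psi(X,y_w)/\chi_w$ converges.
\end{enumerate}
\end{lemma}

For $w=L$ this follows from $p_L\to p_L^0$. The induction step occupies the next two subsections.

\subsubsection{Between two records}

\begin{lemma}\label{L:lin}
Let $w'>\alpha$ be a record for which Lemma \ref{L:rec} holds, let $0\le w<w'$, and let $\kappa_{w'}<\theta<\min_{w<u<w'}\kappa_u$. Then
\[
[p_u]_\theta\le C\mu^{\theta(w'-u)}\chi_{w'}\qquad\text{for }w<u\le w'.
\]
Moreover, $\hat p=\mu^{-(w'-w-1)}p_{w+1}$ and $\hat p^r=G^r_{w+1}\cdots G^r_{w'-1}p_{w'}$ satisfy
\[
[\hat p-\hat p^r]_\theta\le(Ce^{-cr}+o(1))\chi_{w'} .
\]
\end{lemma}

\begin{proof}
For $u=w'$, integrate the tail bound (i) and use $p_{w'}\le1$. The case $w'=L$ is trivial. For smaller $u$, \eqref{eq:ricint} and Lemma \ref{A:op}(a) give
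\[
[p_u]_\theta\le C\mu^\theta[p_{u+1}]_\theta+C\eta^\theta[p_u]_\theta .
\]
The last term can be absorbed, which proves the first claim. Next choose $\theta'\in(\theta,2\theta]$ in the same range as $\theta$. Then $[p_u^2]_\theta\le[p_u]_{\theta'}=o(\mu^{\theta(w'-u)}\chi_{w'})$. Consequently
\[
[p_u-\mu G_up_{u+1}]_\theta=o(\mu^{\theta(w'-u)}\chi_{w'}).
\]
Iterate this, and replace each $G_u$ by $G_u^r$ using Lemma \ref{A:op}(a).
\end{proof}

\subsubsection{At a record}

\begin{proof}[Proof of Lemma \ref{L:rec}]
Assume the lemma for $w'$. We drop the index $w$ from $\kappa,s,y,\zeta,\chi,G,S,b,f,e$. Fix $\theta_-<\kappa<\theta_+<1$ close to $\kappa$, with $2\theta_->\kappa$. Lemma \ref{L:lin} applies to all $\theta\in[\theta_-,\theta_+]$. By \eqref{eq:ricint},
\begin{equation}\label{eq:y}
y=y^\lin-G(y^2/s)+G(se),\qquad y^\lin=\zeta G\hat p,\qquad|se|\le C\eta y .
\end{equation}

\emph{Step 1: Upper bounds.} Lemma \ref{A:op}(b) gives $\wk{y^\lin}_\kappa\le C\chi$ and $\wk y_\kappa\le C\chi+C\eta^\kappa[y]_\kappa$. Since $y\le K$ and $\chi\ge K^{-C}$, integration of the tail gives $[y]_\kappa\le\chi+C\ln K\,\wk y_\kappa$. This proves (i).

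Integrating the tail again gives $[y]_{\theta_\pm}\le C\chi K^{C|\theta_\pm-\kappa|}$, where the constant in the exponent does not depend on $\theta_\pm$. We may therefore assume that $[\eta y]_{\theta_\pm}=o(\chi)$. Similarly, $y\le s$ gives $[y^2/s]_{\theta_-}\le Cs^{\theta_--\kappa}\chi$. By Lemma \ref{A:op}(a),
\begin{equation}\label{eq:ylin}
[y-y^\lin]_{\theta_-}\le(Cs^{\theta_--\kappa}+o(1))\chi .
\end{equation}

\emph{Step 2: The tail of $y^\lin$.} Split $G\hat p(0)=B+D$ into the integrals over $[0,\tau]$ and $[\tau,\infty)$. Put $\Phi(B,D)=(B+D)^\kappa-D^\kappa$ and $J_K=\E\Phi(B,D)$. We claim that $J_K/\chi_{w'}$ has a positive finite limit.

Define $B^r$ and $D^r$ in the same way, with $\hat p^r\mathbf 1_{[0,r]}$ in place of $\hat p$. By Lemmas \ref{L:lin}, \ref{A:reg} and \ref{A:op},
\[
\E|B-B^r|^\kappa+\E|D-D^r|^{\theta_-}\le(Ce^{-cr}+o(1))\chi_{w'},\qquad\E B^{\theta_+}\le C\chi_{w'} .
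\]
Concavity gives
\[
|\Phi(B,D)-\Phi(B^r,D^r)|\le|B-B^r|^\kappa+\min\{B,|D-D^r|\}^\kappa .
\]
For any $M>0$, the last term is at most $M^{\kappa-\theta_+}B^{\theta_+}+M^{\kappa-\theta_-}|D-D^r|^{\theta_-}$. Letting $K$, $r$ and $M$ tend to infinity in this order, we see that $\E\Phi(B^r,D^r)/\chi_{w'}$ approximates $J_K/\chi_{w'}$ arbitrarily well. The former converges by (iii) for $w'$, since $\Phi(B^r,D^r)$ is a local functional of $p_{w'}$ of order $\kappa>\kappa_{w'}$. So $J_K/\chi_{w'}$ converges.

By \eqref{eq:ND} and (ii) for $w'$, $\P(B>c)\ge c\chi_{w'}$. By Lemma \ref{A:op}(b), $\P(B+D>M)\le CM^{-\kappa}\chi_{w'}$. On $\{B>c,\,B+D\le M\}$ we have $\Phi\ge c\kappa M^{\kappa-1}$. Taking $M$ large shows that the limit is positive.

Lemma \ref{A:op}(c) now gives a constant $C_w\in(0,\infty)$ with
\begin{equation}\label{eq:tail}
\P(y^\lin(0)>x)/\chi\to C_wx^{-\kappa}\qquad\text{for all }x>0 .
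\end{equation}
By \eqref{eq:ylin}, $\liminf\P(y(0)>x/2)/\chi\ge C_wx^{-\kappa}-Cx^{-\theta_-}$. This is positive for small $x$, which proves (ii).

\emph{Step 3: Local functionals.} Let $\Psi$ be local on $[0,r]$, of order $\theta>\kappa$. By (i), cutting $\Psi$ off continuously on $\{|g|_r\le2x_0\}$ changes $\E\Psi(X,y)$ by at most $Cx_0^{\theta-\kappa}\chi$. We may thus assume that $\Psi=0$ on $\{|g|_r\le x_0\}$.

Fix an integer $k\ge r$, and define $q$ on $[0,\tau_k]$ by
\begin{align*}
-\dot q&=fq-bq^2,& q(\tau_k)&=y^\lin(\tau_k)\wedge1&&\text{if }s=1,\\
-\dot q&=fq,& q(\tau_k)&=y^\lin(\tau_k)&&\text{if }s\to\infty .
\end{align*}
Comparing with \eqref{eq:ric} in the first case, and with the definition of $y^\lin$ in the second, we get
\[
|y-q|_r\le C_re^{S(0,\tau_k)}|y-y^\lin|(\tau_k)+C_r\int_0^{\tau_k}e^{S(0,t)}(\zeta\hat p+\eta y)\,\dd t+|y-y^\lin|_r\mathbf 1_{s>1}.
\]
By \eqref{eq:ylin} and regeneration, the first term has $\theta_-$-moment at most $C_r(\E e^{\theta_-S(0,\tau)})^k\chi$, and $\E e^{\theta_-S(0,\tau)}<1$. The second has $\theta_+$-moment $o(\chi)$, by Lemma \ref{A:op}(b) and $\zeta^{\theta_+}\chi_{w'}=o(\chi)$. The third has $\theta_-$-moment $o(\chi)$. Hence, for every $x>0$,
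\[
\lim_{k\to\infty}\limsup_{K\to\infty}\P(|y-q|_r>x)/\chi=0 .
\]
Since $\P(|y|_r>x_0/2)\le C\chi$ and $\Psi$ is bounded and uniformly continuous, $\E\Psi(X,q)/\chi$ approximates $\E\Psi(X,y)/\chi$ arbitrarily well.

Finally, $y^\lin(\tau_k)$ is independent of the first $k$ cycles. So $\E\Psi(X,q)=\E\psi(y^\lin(0))$ for a bounded continuous function $\psi$ that does not depend on $K$. It satisfies
\[
|\psi(x)|\le C\,\P\big(C_rxe^{S(0,\tau_k)}>x_0\big)\le C_{k}x^{\theta_+}.
\]
By \eqref{eq:tail} and $\wk{y^\lin}_\kappa\le C\chi$, the ratio $\E\psi(y^\lin(0))/\chi$ converges. This proves (iii).
\end{proof}

\subsubsection{The rate of successful families}

Given the environment, successful immigrants form a Poisson process with intensity $\nu=b_0(n\pm C\eta)K\mu p_1$. Let
\[
\Xi_k=\int_{\tau_{k-1}}^{\tau_k}\nu\,\dd t,\qquad\varphi_K(k)=\E\big[1-e^{-\Xi_1-\dots-\Xi_k}\big].
\]
Thus $\varphi_K(k)$ is the probability of a success during the first $k$ cycles. Put $g_K=\lceil\ln K\rceil^2$ and $k_K=g_K^2$.

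\begin{lemma}\label{L:rate}
There is $R_0\in(0,\infty)$ with $\varphi_K(k_K)\sim R_0k_KK^{-\gamma}$. Moreover, $\E_x[1\wedge\Xi_1]\le CK^{-\gamma}$ for all starting points $x$.
\end{lemma}

\begin{proof}
Let $w$ be the first record.

\emph{Case $w>\alpha$.} Here $K^{-\gamma}=K\mu^w\chi_w$, and $\kappa_u>1$ for all $u<w$. Apply Lemma \ref{L:lin} to the pair $(0,w)$, so that $K\mu p_1=K\mu^w\hat p$. With $\theta=1$ and the exponential tail of $\tau$, it gives $\E_x\Xi_1\le CK^{-\gamma}$. It also shows that $K^\gamma\E\Xi_1$ is approximated, as $r\to\infty$, by
\[
\chi_w^{-1}\E\int_0^{\tau\wedge r}b_0n\,\hat p^r\,\dd t .
\]
This converges by Lemma \ref{L:rec}(iii). So $K^\gamma\E\Xi_1$ has a limit $R_0$, which is positive by \eqref{eq:ND} and Lemma \ref{L:rec}(ii). For $\theta$ slightly above $1$, the inequality $0\le x-1+e^{-x}\le x^\theta$ gives
\[
0\le k_K\E\Xi_1-\varphi_K(k_K)\le k_K^\theta\,\E\Xi_1^\theta\le Ck_K^\theta(K\mu^w)^\theta\chi_w=o(K^{-\gamma}).
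\]

\emph{Case $w<\alpha$.} Here $K^{-\gamma}=\chi_w=:\chi$, and $\kappa:=\kappa_w<1$. Successes now come in clusters. Set $x_u=K\mu^up_u$ and $\mathbf x=(x_1,\dots,x_{w'-1})$. Then $x_w=y_w$, and $x_{w'}\le\zeta_w$. We claim that
\begin{equation}\label{eq:x}
\wk{x_u}_\kappa\le C\chi\qquad\text{for all }u<w'.
\end{equation}
For $u\geq w$ this follows from Lemmas \ref{L:rec} and \ref{L:lin}. For $u<w$ it follows by downward induction from $x_u\le G_u(x_{u+1}+C\eta x_u)$ and Lemma \ref{A:op}(a). As $\kappa<1$, \eqref{eq:x} gives $\E_x[1\wedge\Xi_1]\le C\chi$.

As in \eqref{eq:ylin}, $[x_u^2/(K\mu^u)]_{\theta_-}=o(\chi)$ for $u<w$. Hence \eqref{eq:ricint} gives
\[
x_1=G_1^r\cdots G^r_{w-1}y_w+e'+e'',\qquad[e']_{\theta_-}=o(\chi),\qquad\wk{e''}_\kappa\le(Ce^{-cr}+o(1))\chi .
\]
For fixed $k$, the quantity $\varphi_K(k)$ therefore differs by at most $(C_ke^{-cr}+o(1))\chi$ from
\[
\E\Big[1-\exp\Big(-\int_0^{\tau_k\wedge r}b_0n\,G^r_1\cdots G^r_{w-1}y_w\,\dd t\Big)\Big].
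\]
This is the mean of a local functional of order $1$. So $\varphi_K(k)/\chi$ converges for each $k$. By stationarity, the increments are
\[
\psi_K(k):=\varphi_K(k+1)-\varphi_K(k)=\E\big[(1-e^{-\Xi_{k+1}})e^{-\Xi_1-\dots-\Xi_k}\big].
\]
They are nonincreasing in $k$, and $\psi_K(k)/\chi$ converges for each $k$. It remains to show that, uniformly in $k\le k'\le k_K$,
\begin{equation}\label{eq:cluster}
\psi_K(k)-\psi_K(k')\le(Ce^{-ck}+o(1))\chi,\qquad\psi_K(k')\ge c\chi .
\end{equation}
The lemma then holds with $R_0=\lim_k\lim_K\psi_K(k)/\chi$.

By \eqref{eq:ric}, $-\dot x_u\le(f_u+c_1)x_u+b_ux_{u+1}$, where $f_u^\av+c_1<0$. With $\Delta_j=\tau_j-\tau_{j-1}$, this gives
\[
\mathbf x(\tau_{j-1})\le\mathbf A_j\mathbf x(\tau_j)+\zeta_we^{C\Delta_j}\mathbf 1,\qquad\Xi_j\le e^{C\Delta_j}(|\mathbf x(\tau_j)|+\zeta_w).
\]
The matrices $\mathbf A_j$ are determined by cycle $j$, so they are i.i.d. They are upper triangular, with entries in $[0,e^{C\Delta_j}]$ and diagonal entries $\exp(S_u(\tau_{j-1},\tau_j)+c_1\Delta_j)$. Take $\theta\in(0,\kappa)$ small. The matrix of $\theta$-moments of the entries is then finite and triangular, with diagonal entries less than $1$. Its powers decay exponentially.

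Let $\mathcal G$ be generated by the environment after $\tau_{k'}$. Subadditivity of $x\mapsto x^\theta$ and independence of the cycles give, for $0\le k\le k'$,
\begin{equation}\label{eq:past}
\E\big[(\Xi_1+\dots+\Xi_{k'-k})^\theta\mid\mathcal G\big]\le Ce^{-ck}|\mathbf x(\tau_{k'})|^\theta+Ck'\zeta_w^\theta .
\end{equation}
Since $\Xi_{k'+1}$ is $\mathcal G$-measurable, we obtain
\begin{align*}
\psi_K(k)-\psi_K(k')&\le\E\big[(1\wedge\Xi_{k'+1})(\Xi_1+\dots+\Xi_{k'-k})^\theta\big]\\
&\le Ce^{-ck}\,\E\big[(1\wedge\Xi_1)|\mathbf x(0)|^\theta\big]+o(\chi).
\end{align*}
The last expectation is at most $\E[1\wedge\Xi_1]+\E[|\mathbf x(0)|^\theta;|\mathbf x(0)|>1]$. By \eqref{eq:x}, this is at most $C\chi$, which proves the first part of \eqref{eq:cluster}.

For the second part, use \eqref{eq:past} with $k=0$. It gives $\E[e^{-\Xi_1-\dots-\Xi_{k'}}\mid\mathcal G]\ge c_M>0$ on $\{|\mathbf x(\tau_{k'})|\le M\}$. By \eqref{eq:ND}, Lemma \ref{L:rec}(ii) and \eqref{eq:x},
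\[
\P(\Xi_1>c,\ |\mathbf x(0)|\le M)\ge(c-CM^{-\kappa})\chi .
\]
Taking $M$ large completes the proof.
\end{proof}

Let $\sigma^\pm$ be the arrival time of the first successful immigrant in $Z^\pm$, and let $R=R_0/\E\tau$.

\begin{lemma}\label{L:exp}
$RK^{-\gamma}\sigma^\pm$ converges in law to a standard exponential variable. Moreover, w.h.p.\ $Z^\pm_L(t)>0$ for all $t\ge\sigma^\pm+g_K$.
\end{lemma}

\begin{proof}
Fix a time $t_1$. For an individual of trait $v$ at time $t\le t_1$, let $h_v(t)$ be the quenched probability that its family is alive at $t_1$ but dies out later. This is the difference of two solutions of the backward equations. Hence, for $v<L$,
\[
-\dot h_v\le(f_v+C\eta)h_v+C\mu h_{v+1},\qquad h_v(t_1)\le1 .
\]
By \eqref{eq:kendall},
\[
h_L(t)\le C\int_{t_1}^\infty e^{-S_L(t,s)+C\eta(s-t)}\,\dd s .
\]
The probability that the family contains a valley individual at time $t_1$ satisfies the same inequalities, with $h_L=0$.

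Solve these inequalities, split the integrals into unit intervals, and take a small moment. By Lemma \ref{A:env}(b), applied to $f_v$ for $v<L$ and to $-f_L$, both probabilities have mean at most $Ce^{-c(t_1-t)}$. Take $t_1-t=g_K$, and recall that immigrants arrive at rate at most $CK$. Outside an event of probability smaller than every power of $1/K$, the following then holds for all families founded in the first $K^{A_0}$ cycles: at age $g_K$ they contain no valley individual, and if they are alive at that age they are successful.

Call an immigrant of cycle $j$ \emph{long-lived} if its family is alive at time $\tau_{j+g_K}$. We have just shown that we may replace ``successful'' by ``long-lived''. The events that cycle $j$ has a long-lived immigrant form a stationary $g_K$-dependent sequence. Divide the first $sK^\gamma$ cycles into blocks of length $k_K$, separated by gaps of length $g_K$. The blocks are independent. By Lemma \ref{L:rate}, each contains a long-lived immigrant with probability $\sim R_0k_KK^{-\gamma}$. The gaps and the time before the first regeneration contain one with probability $O(g_K/k_K)$. So the probability of no success in $sK^\gamma$ cycles tends to $e^{-R_0s}$. The law of large numbers for $\tau_j$ gives the first claim, and the second follows from the previous paragraph.
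\end{proof}

\subsubsection{Lotka--Volterra step and conclusion}

By Lemma \ref{L:mom} and Assumption \ref{Ass2}(i), there is $\delta_1\in(0,1/\alpha)$ such that, w.h.p., no valley trait of $Z^+$ exceeds $K^{1-\delta_1}$ before time $K^{\gamma+\delta_1}$. This $\delta_1$ does not depend on $\delta$, and we take $\delta$ much smaller. By Theorem \ref{T1}, w.h.p.\ $T_\eta\le T\le K^{\gamma+\delta_1}$. Hence $Z^+_L(T_\eta)\ge N_L(T_\eta)\ge\eta K/2$ w.h.p.

When $Z_L^+$ first reaches $\eta K/2$, the probability that none of these individuals is successful is at most $\sup_x\E_x(1-p_L(0))^{\eta K/2}$. This tends to zero. So $\sigma^+\le T_\eta$ w.h.p.

Conversely, suppose that $T_\eta>\sigma^-+K^{\gamma/2}$. By Lemma \ref{L:exp}, w.h.p.\ $N_L$ is then positive throughout an interval of length $K^{\gamma/2}/2$ that precedes $T$. By Lemma \ref{L:late}(a) and the Markov property at multiples of $t_K$, the probability that this happens before time $K^{A_0}$ is at most $K^{A_0}e^{-K^c}$. Thus, w.h.p.,
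\[
\sigma^+\le T_\eta\le\sigma^-+K^{\gamma/2},
\]
and $RK^{-\gamma}T_\eta$ is asymptotically standard exponential. Since the resident exceeds $\eps K$ until $T_\eta$, we have $T_{\rm inv}\ge T_\eta$. It remains to show that $T_{\rm inv}\le T_\eta+O(\ln K)$ w.h.p.

Restart the clock at $T_\eta$. Let $(x_0,x_L)$ solve the two-type Lotka--Volterra equations with the switching coefficients, started from $(N_0,N_L)/K$. Let $t_2=(4\delta/f_L^\av)\ln K$. Up to time $t_2$, the valley traits w.h.p.\ stay below $K^{1-\delta_1/2}$, by comparison with a pure birth process with immigration. The martingale parts of $N_0/K$ and $N_L/K$ w.h.p.\ stay below $K^{-1/3}$. By Gronwall's lemma,
\[
\sup_{t\le t_2}|(N_0,N_L)/K-(x_0,x_L)|\le C(K^{-\delta_1/2}+K^{-1/3})e^{Ct_2}.
\]
The constant in the exponent does not depend on $\delta$, so this tends to zero for small $\delta$.

We have $x_0\le n$, where $n$ solves \eqref{eq:logistic} with $n(0)=x_0(0)$. Hence, for a small $\eps_1>0$,
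\begin{equation}\label{eq:push}
(\ln x_L)'\ge f_L(t)-f^\av_L/2\qquad\text{whenever }x_L\le\eps_1 .
\end{equation}
By Lemma \ref{A:env}(c), $x_L$ w.h.p.\ reaches $\eps_1$ before time $3t_2/4$.

In the phase $i$ of Assumption \ref{Ass2}(iii), the Lotka--Volterra flow converges to $(0,\bar n^i_L)$, uniformly on compact subsets of $\{x_L>0\}$. Whenever $x_L\ge\eps_1$, the environment therefore has probability at least $c$ of entering phase $i$ within one time unit and staying there until $(x_0,x_L)$ is $\eps/2$-close to this point. Such an attempt takes a bounded time. After a failed attempt $x_L\ge c\eps_1$, and by \eqref{eq:push} it returns to $\eps_1$ in a uniformly tight time. So w.h.p.\ an attempt succeeds before $t_2$. This proves Theorem \ref{T2}.

\begin{remark}\label{R:R}
If all valley traits have price greater than $1$, then $L$ is the only record. The proof gives $\gamma=L/\alpha-1$, and $R$ is the stationary mean of $b_0n\,G_1\cdots G_{L-1}p^0_L$. For $\ell=1$ this is $b_0\bar n_0\big(\prod_{v=1}^{L-1}b_v/|f_v|\big)f_L/b_L$, the rate of \cite{BCS}.
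\end{remark}

\subsection{Proof of Theorem \ref{T3}}

The valley traits now affect neither $0$ nor $L$. We redefine $T_\eta$ as the first time at which $N_L\ge\eta K$, and $\DD$ as the set of states before $\hat T$. Lemma \ref{A:res} remains valid. Choose $\bar C$ so that a valley trait of size at least $\bar CK/2$ has a total death rate at least twice its total birth rate, including incoming mutants. By the gambler's ruin estimate, it exceeds $\bar CK$ before time $K^{A_0}$ with probability at most $e^{-cK}$. We prove the analogues of \eqref{eq:early} and Lemma \ref{L:late}.

\subsubsection{The crossing is not too early}

Modify $Z$ so that founders of trait $j+1$ arrive at rate $\bar b\mu\min\{Z_j,\bar CK\}$. It dominates the valley traits until $\hat T\wedge\sigma$. The bound \eqref{eq:U1} still holds, and \eqref{eq:U2} holds with $Y_j\wedge\bar CK$ in place of $Y_j$. The cap allows us to raise the exponent:
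\[
\|Y_j\wedge\bar CK\|_\theta\le CK^{\theta-\theta'}\|Y_j\|_{\theta'},\qquad\theta'\le\theta\le1 .
\]

For $y\in[0,1]$, a \emph{$y$-gap} is a component of $(0,L)\setminus\{v:\tk_v\le y\}$. It is \emph{long} if its length exceeds $\alpha$. For $0\le j<L$, let $\vartheta_j$ be the supremum of those $y$ for which $(j,j+1)$ lies in a long $y$-gap. Since $L>\alpha$, we have $\vartheta_j\ge\theta_*$. Put $\vartheta'_0=0$ and $\vartheta_j'=\min\{\vartheta_{j-1},\vartheta_j,\tk_j\}$ for $j\ge1$. Then $\|M_1\|_{\vartheta_0}\le C(\mu K)^{\vartheta_0}$, and
\[
\|M_{j+1}\|_{\vartheta_j}\preceq\mu^{\vartheta_j}K^{\vartheta_j-\vartheta_j'}\|M_j\|_{\vartheta_{j-1}},\qquad1\le j<L .
\]
So $\P(M_L(a)\ge1)\preceq K^{-g}$, where $g=\sum_j\vartheta_j/\alpha-\sum_j(\vartheta_j-\vartheta_j')$.

For almost every $y$, the number of $j$ with $\vartheta_j>y$ is the total length of the long $y$-gaps. The indices with $\vartheta_j>y\ge\vartheta_j'$ are the left endpoints of these gaps. Hence
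\[
g=\frac1\alpha\int_0^1\sum_{y\text{-gaps }J}(|J|-\alpha)_+\,\dd y .
\]
The sum is the length of the set of $x\in(\alpha,L)$ for which $(x-\alpha,x]$ contains no $v$ with $\tk_v\le y$. By Fubini's theorem, $g=\hat\gamma_K+O(1/\ln K)$. This gives \eqref{eq:early} for $\hat T$ and $\hat\gamma_K$.

\subsubsection{The crossing is not too late, and conclusion}

Assign each $x\in(\alpha,L)$ to a cheapest trait in $(x-\alpha,x]$ if its price is less than $1$, and to luck otherwise. If $x$ is assigned to $j$, then $j\in(x'-\alpha,x']$ for all $x'\in[j,x]$. So this is a plan, and its cost is $\hat\gamma_K$. It satisfies $h_j\le\alpha$ for all $j$.

The population sizes required in the proof of Lemma \ref{L:plan} can therefore be taken to be at most $\eta_KK$. That proof then applies directly to $N$, until $\hat T\wedge T_{\eta_K}$. Indeed, the mutation steps need only bounded death rates. While a trait is below its required size, its self-competition is at most $C\eta_K$, and the other valley traits do not act on it. Hence $\P_z(\hat T\wedge\sigma\le t_K)\succeq K^{-\hat\gamma_K}$ for all $z\in\DD$.

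Lemma \ref{L:late}(a) for the trait $L$ is unchanged, so $\P_z(\hat T\le2t_K)\succeq K^{-\hat\gamma_K}$. About the initial mutant populations, the proof of Lemma \ref{L:couple} uses only that they are $O(K)$ and that the resident stays $C\eps$-close to $n$. It is thus unchanged as well, and the conclusion follows as for Theorem \ref{T1}.

\appendix
\section{Appendix}

\subsection{The environment}

\begin{lemma}\label{A:env}
Let $v\ne0$. The following holds uniformly in $x\in\{1,\dots,\ell\}\times I$.
\begin{enumerate}[label=(\alph*)]
\item Two solutions of \eqref{eq:logistic} in $I$ with the same $\xi$ differ by at most $Ce^{-ct}$. Changing $n(0)$ thus changes $S_v(s,t)$ by at most $C$.
\item For $\theta$ in a compact set, $\Lambda_v(\theta)$ exists and $c\lambda_K^{-\ell}\le e^{-t\Lambda_v(\theta)}\E_xe^{\theta S_v(0,t)}\le C\lambda_K^\ell$.
\item For every $A<\infty$, $\sup_{t\le A\ln K}|S_v(0,t)-f^\av_vt|/\ln K\to0$ in probability.
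\item If $v$ is fit, then $\kappa_v=0$. If $v$ is barren, then $\limsup_K\Lambda_v(\theta)<0$ for each $\theta>0$. If $v$ is a pit stop, then $\lambda_K\kappa_v$ has a positive finite limit, $\Lambda_v(\kappa_v)=0$ and $\Lambda_v(\kappa_v/2)\le-c/\lambda_K$.
\end{enumerate}
Fit traits and pit stops remain so if a sufficiently small constant is added to $d_v$.
\end{lemma}

\begin{proof}
(a) The function $u=1/n$ solves $\dot u=-(b_0-d_0)u+c_{0,0}$, and $b_0-d_0\ge c$.

(b) Let $\overline M(t)$ and $\underline M(t)$ be the supremum and infimum over $x$ of $\E_xe^{\theta S_v(0,t)}$. They are submultiplicative and supermultiplicative, respectively. The chain is in any given phase at time $1$ with probability at least $c\lambda_K^{-\ell}$. With (a) and the boundedness of $f_v$, this gives $\underline M(t)\ge c\lambda_K^{-\ell}\overline M(t)$. By Fekete's lemma, $\Lambda_v$ exists and $\underline M(t)\le e^{t\Lambda_v(\theta)}\le\overline M(t)$.

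(c) For moderate switching, the linear equation for $u$ has a stationary solution that is a function of the past of the stationary chain. Apply the ergodic theorem and (a). For slow switching, let $J_t$ be the number of switches up to time $t$. By (a),
\begin{equation}\label{eq:slow}
\Big|S_v(0,t)-\int_0^tf_v^{\xi_s}\dd s\Big|\le C(1+J_t).
\end{equation}
Now use $\E J_t\le Ct/\lambda_K$, the ergodic theorem for $\xi$, and $\ln K/\lambda_K\to\infty$.

(d) The function $\Lambda_v$ is finite and convex, with $\Lambda_v(0)=0$. For fit $v$, Jensen's inequality gives $\Lambda_v(\theta)>0$ for $\theta>0$. Let $v$ be unfit.

For moderate switching, choose $t$ with $\sup_x\E_xS_v(0,t)\le-1$. Then $\overline M(t)<1$, and so $\Lambda_v(\theta)<0$, for small $\theta>0$. The claims follow by convexity. Staying in phase $i$ shows that $\Lambda_v(\theta)\ge\theta f^i_v+Q_{ii}$, so $v$ is a pit stop if some $f^i_v$ is positive.

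For slow switching, \eqref{eq:slow} and the Feynman--Kac formula apply. They place $\lambda_K\Lambda_v(\theta/\lambda_K)$ between the Perron roots of two matrices, obtained from $Q+\theta\operatorname{diag}(f^i_v)$ by multiplying the off-diagonal entries by $e^{\pm C\theta/\lambda_K}$. So it converges to the Perron root $\bar\Lambda(\theta)$ of that matrix. This function is convex, and $\bar\Lambda'(0)=f_v^\av<0$. If $\max_if^i_v>0$, then $\bar\Lambda(\theta)\to\infty$ as $\theta\to\infty$, so it has a unique positive zero $\bar\kappa$. Hence $\lambda_K\kappa_v\to\bar\kappa$ and $\lambda_K\Lambda_v(\kappa_v/2)\to\bar\Lambda(\bar\kappa/2)<0$. If $\max_if^i_v<0$, then \eqref{eq:slow} gives $\Lambda_v(\theta)\le\theta\max_if_v^i+C_\theta/\lambda_K$, and $v$ is barren.

The last claim holds because the criteria are strict inequalities: $f^\av_v>0$ for fit traits and, for pit stops, $\Lambda_v(\theta)>0$ for some $\theta>0$ or $\max_if^i_v>0$, according to the regime.
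\end{proof}

\subsection{Resident stability}

\begin{lemma}\label{A:res}
Let $n(0)\in I$ and $|N_0(0)/K-n(0)|\le1/K$. Let $K^{-1/3}\vee\mu\le\eta\le\eps_0$, with $\eps_0$ small. With probability at least $1-e^{-K^{1/4}}$, we have $|N_0(t)/K-n(t)|\le C\eta$ for all $t\le T_\eta\wedge K^{A_0}$.
\end{lemma}

\begin{proof}
Stop the process at $T_\eta$, or when $N_0/K$ leaves $[n_-/4,4n_+]$. Then $U=K/N_0$ satisfies
\[
\dd U=\big(-(b_0-d_0)U+c_{0,0}+O(\eta)\big)\dd t+\dd M .
\]
The martingale $M$ has jumps of size $O(1/K)$ at rate $O(K)$. By the exponential martingale inequality, it oscillates by more than $K^{-1/3}$ on a given unit interval with probability at most $2e^{-cK^{1/3}}$. Exclude this for all unit intervals up to $K^{A_0}$. Variation of constants and $b_0-d_0\ge c$ then give $|U-1/n|\le C\eta$. In particular, $N_0/K$ does not leave the larger interval.
\end{proof}

\subsection{Birth death processes}

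Consider a birth death process $Z$ with bounded time-dependent rates, birth rate $b$ and integrated net growth rate $\tilde S$, started from one individual at time $s$. We use the following formulas of Kendall \cite{Ken}. The mean of $Z(t)$ is $e^{\tilde S(s,t)}$, and
\begin{equation}\label{eq:kendall}
\P(Z(t)>0)^{-1}=e^{-\tilde S(s,t)}+\int_s^tb(u)e^{-\tilde S(s,u)}\dd u .
\end{equation}
Conditioned to be positive, $Z(t)$ is geometric with mean $1+\int_s^tb(u)e^{\tilde S(u,t)}\dd u$.

\begin{lemma}\label{A:mom}
Let $M(a)$ founders arrive during $[a,a+1)$, where $M(a)$ is independent of the future of $X$ given $X_{a+1}$. Given the environment and the arrivals, let the founders start independent birth death processes with bounded rates and net growth rate at most $f_v+h$. Let $Y(a)$ be the number of individuals alive at some time in $[a,a+1]$. If $0<\theta\le\Theta$ and $\Lambda_v(\theta)+\theta h\le-c/(\ln K)^2$, then
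\[
\E Y(a)^\theta\preceq\sum_{a'\le a}e^{-c'(a-a')/(\ln K)^2}\,\E M(a')^\theta .
\]
\end{lemma}

\begin{proof}
Write $\tilde S(s,t)=S_v(s,t)+h(t-s)$, and let $Y^{a'}$ be the contribution of the founders from $[a',a'+1)$. For $\theta\le1$, Jensen's inequality bounds the conditional $\theta$-moment of $Y^{a'}$ by $CM(a')^\theta e^{\theta\tilde S(a',a)}$.

For $\theta>1$, use Minkowski's inequality over the founders, the geometric law, and a pure birth process on $[a,a+1]$. The conditional moment is then at most
\[
CM(a')^\theta e^{\tilde S(a',a)}\Big(\sum_{u=a'}^ae^{\tilde S(u,a)}\Big)^{\theta-1}\le CM(a')^\theta(a-a'+1)^\Theta\sum_{u=a'}^ae^{\tilde S(a',u)+\theta\tilde S(u,a)} .
\]
By convexity, the hypothesis holds for the exponent $1$ as well.

In both cases, the Markov property at times $a'+1$ and $u$ and Lemma \ref{A:env}(b) give $\E(Y^{a'})^\theta\preceq e^{-c'(a-a')/(\ln K)^2}\E M(a')^\theta$. Sum over $a'$, using subadditivity if $\theta\le1$ and H\"older's inequality with geometric weights if $\theta>1$.
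\end{proof}

\begin{lemma}\label{A:fuel}
Let $v$ be fit or a pit stop. Let $Z$ be a birth death process with bounded rates and net growth rate $f_v+O(\eta_K)$, started from $z\ge1$ individuals. Uniformly in $x$, $z$ and $1\le y\le K^C$,
\[
\P_x\big(Z(t)\ge yz\text{ for some }t\le(\ln K)^3+1\big)\succeq y^{-\kappa_v}.
\]
\end{lemma}

\begin{proof}
Drop the index $v$. Let $s=(\ln K)^3$ and $H=\ln y+C_1$, and let $\tau_H$ be the time at which $S(0,\cdot)$ hits $H$. We first show that $\P_x(\tau_H\le s)\succeq e^{-\kappa H}$. For fit $v$ this follows from Lemma \ref{A:env}(c). For a pit stop, Lemma \ref{A:env}(b), (d) and the strong Markov property give
\begin{align*}
c\lambda_K^{-\ell}\le\E_xe^{\kappa S(0,s)}&\le e^{\kappa H/2}\,\E_xe^{\kappa S(0,s)/2}+\E_x[e^{\kappa S(0,s)};\tau_H\le s]\\
&\le K^Ce^{-cs/\lambda_K}+C\lambda_K^\ell e^{\kappa H}\,\P_x(\tau_H\le s).
\end{align*}
The first term on the right is negligible, which proves the bound.

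Let $E_C$ be the event that, for some $t\le s$, we have $S(0,t)\ge H-C$ and $S(0,\cdot)\ge-C$ on $[0,t]$. On $\{\tau_H\le s\}$, the event $E_C$ occurs for the environment shifted to the last integer time before the minimum of $S(0,\cdot)$ on $[0,\tau_H]$. A union bound yields a point $x'$ with $\P_{x'}(E_C)\succeq e^{-\kappa H}$. From any $x$, the chain is in the phase of $x'$ at time $1$ with probability $\succeq1$. By Lemma \ref{A:env}(a), the same bound thus holds from every $x$, with a larger $C$ and with $s+1$ in place of $s$.

Fix an environment in this event, with its time $t$. The integrated net growth rate $\tilde S$ differs from $S$ by $O(s\eta_K)=o(1)$. The variable $e^{-\tilde S(0,t)}Z(t)/z$ has quenched mean $1$ and variance at most $C\int_0^te^{-\tilde S(0,u)}\dd u\le Cs$. By the Paley--Zygmund inequality, it exceeds $1/2$ with probability at least $c/s$. A large $C_1$ gives the claim.
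\end{proof}

\subsection{Regeneration and renewal}\label{A:ren}

In this subsection $\lambda_K=1$, and $x$ ranges over the invariant set $\{1,\dots,\ell\}\times[n_-,n_+]$. Let $i_\pm$ be phases with $\bar n_0^{i_\pm}=n_\pm$, and let $x_*=(i_+,(n_-+n_+)/2)$. Define $\tau_0=0$ and
\[
\tau_{k+1}=\inf\{t\ge\tau_k+1:X_t=x_*\},\qquad\tau=\tau_1 .
\]
Under $\P=\P_{x_*}$, the \emph{cycles} $[\tau_{k-1},\tau_k)$ are i.i.d.

\begin{lemma}\label{A:reg}
There is $t_0$ with $\inf_x\P_x(\tau\le t_0)>0$, so $\tau$ has an exponential tail. Let $v$ be a pit stop and $A=e^{S_v(0,\tau)}$. There is $\theta_0>\kappa_v$ such that
\begin{equation}\label{eq:kill}
\sup_x\E_x[e^{\theta S_v(0,j)};\tau>j]\le Ce^{-cj}\qquad\text{for }0\le\theta\le\theta_0\text{ and }j\in\mathbb N .
\end{equation}
Moreover, $\E A^\theta<1$ for $0<\theta<\kappa_v$, $\E A^{\kappa_v}=1$, and $\ln A$ is non-arithmetic.
\end{lemma}

\begin{proof}
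If $n_-=n_+$, the first claim follows from irreducibility. Otherwise, let the chain stay in $i_-$ for a long time, move quickly to $i_+$, and stay there until $n$ passes the midpoint.

Weight $\P_x$ by $e^{\theta S_v(0,j)}$ and normalise. By Lemma \ref{A:env}(b), the conditional law of a time block of length $t_0$ given the past still has a density bounded below with respect to the unweighted one. So the weighted probability of $\{\tau>j\}$ is at most $Ce^{-cj}$, uniformly for bounded $\theta$. The left side of \eqref{eq:kill} is thus at most $Ce^{(\Lambda_v(\theta)-c)j}$. This proves \eqref{eq:kill}, and shows that $\sup_x\E_xA^\theta<\infty$ for $\theta\le\theta_0$.

Decomposing into cycles gives
\[
\E\int_0^\infty e^{\theta S_v(0,t)}\dd t=\E\Big[\int_0^\tau e^{\theta S_v(0,t)}\dd t\Big]\sum_{k\ge0}(\E A^\theta)^k .
\]
The left side is finite exactly when $\Lambda_v(\theta)<0$. By continuity, this gives the claims on $\E A^\theta$.

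Finally, choose a phase $i$ with $f^i_v\ne0$. If $n_-=n_+$, the $f^i_v$ take both signs, and we choose $i\ne i_+$. Consider paths that follow a fixed sequence of phases to $i$, stay there for a time larger than $1$, and return to $x_*$ as in the first paragraph. The return is a regeneration time. The value of $S_v$ at that time is a continuous function of the sojourn times, on a connected open set where they have a positive density. It is unbounded, since the stay in $i$ can be arbitrarily long. It therefore cannot lie in a lattice almost surely.
\end{proof}

Let $g(t)$ be a bounded function of $(X_{t+s})_{s\ge0}$, which may depend on $K$. Put $g^*=\sup_{t\in[0,1]}|g(t)|$ and
\[
[g]_\theta=\sup_x\E_x(g^*)^\theta,\qquad\wk g_\theta=\sup_x\sup_{y>0}y^\theta\,\P_x(g^*>y).
\]
Both are subadditive up to a constant, and $\wk g_\theta\le[g]_\theta$. For unfit $v$, let
\[
G_vg(t)=\int_t^\infty e^{S_v(t,s)}b_v(s)g(s)\,\dd s ,
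\]
and let $G^r_vg(t)$ be the same integral over $[t,t+r]$.

\begin{lemma}\label{A:op}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For $0<\theta<\kappa_v$, we have $[G_vg]_\theta\le C[g]_\theta$ and $[(G_v-G_v^r)g]_\theta\le Ce^{-cr}[g]_\theta$. The same bounds hold for $\wk\cdot_\theta$.
\item Let $\kappa=\kappa_v<1$ and $g\ge0$. Split $G_vg(0)=B+D$ into the integrals over $[0,\tau]$ and $[\tau,\infty)$. Then $\sup_x\E_xB^\theta\le C[g]_\theta$ for $\theta\le\theta_0\wedge1$, and $\wk{G_vg}_\kappa\le C[g]_\kappa$.
\item Suppose in addition that $[g]_\kappa+[g]_{\theta_+}\le C\chi_K$ for some $\theta_+\in(\kappa,\theta_0\wedge1]$. Then, for every sequence $y_K\to\infty$,
\[
y_K^\kappa\,\P(G_vg(0)>y_K)=\frac{\E[(B+D)^\kappa-D^\kappa]}{\kappa\,\E[A^\kappa\ln A]}+o(\chi_K).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $(G_vg)^*\le C\sum_{j\ge0}e^{S_v(0,j)}\sup_{[j,j+1]}|g|$. By the Markov property, the $j$-th term has $\theta$-moment at most $Ce^{j\Lambda_v(\theta)}[g]_\theta$, and $\Lambda_v(\theta)<0$. Sum by subadditivity or by Minkowski's inequality. For $G_v-G_v^r$, only the terms with $j\ge r-1$ occur.

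For the weak bounds we use Marcinkiewicz's argument. Split $g=g\mathbf 1_{|g|>y}+g\mathbf 1_{|g|\le y}$. Apply Markov's inequality and the bounds just proved to the two parts, with exponents $\theta_1<\theta$ and $\theta_2\in(\theta,\kappa_v)$, respectively. The two parts have moments at most $Cy^{\theta_1-\theta}\wk g_\theta$ and $Cy^{\theta_2-\theta}\wk g_\theta$, which gives the claim.

(b) The bound on $B$ follows in the same way from \eqref{eq:kill}. For the tail we follow Goldie \cite{Gol}. Let $W_k=G_vg(\tau_k)$ and $\Pi_k=e^{S_v(0,\tau_k)}$. Then $\Pi_kW_k$ decreases to $0$, and $\Pi_k$ is independent of the environment after $\tau_k$. Define
\[
H(u)=e^{\kappa u}\,\P(W_0>e^u),\qquad h(u)=e^{\kappa u}\,\P(D\le e^u<B+D).
\]
Decomposing according to the index $k$ with $\Pi_{k+1}W_{k+1}\le e^u<\Pi_kW_k$ gives $H=h*\mathcal U$. Here $\mathcal U$ is the renewal measure of the probability law $\E[A^\kappa;\ln A\in\cdot\,]$. This law is non-arithmetic, and its mean $m=\E[A^\kappa\ln A]$ is positive and finite, by Lemma \ref{A:reg} and convexity. By Blackwell's theorem on the line \cite[Section XI.9]{Fel}, for each $\Delta>0$ the function $t\mapsto\mathcal U([t,t+\Delta])$ is bounded and tends to $\Delta/m$ as $t\to\infty$. We have
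\begin{equation}\label{eq:smooth}
\int_u^{u+\Delta}H=\int h(t)\,\mathcal U([u-t,u-t+\Delta])\,\dd t,\qquad\kappa\int h=\E[(B+D)^\kappa-D^\kappa]\le\E B^\kappa .
\end{equation}
Since $e^{-\kappa u}H(u)$ is nonincreasing,
\begin{equation}\label{eq:mono}
\frac{e^{-\kappa\Delta}}\Delta\int_u^{u+\Delta}H\le H(u)\le\frac{e^{\kappa\Delta}}\Delta\int_{u-\Delta}^uH .
\end{equation}
Hence $H\le C[g]_\kappa$. Under a general $\P_x$, we have $(G_vg)^*\le C(B+AW_1)$. Here $W_1$ is independent of $A$ and has the law of $W_0$ under $\P$, and $\E_xA^\kappa\le C$. This proves (b).

(c) By concavity,
\[
\kappa\int_M^\infty h\le\E[(e^M+B)^\kappa-e^{\kappa M}]\le e^{(\kappa-\theta_+)M}\,\E B^{\theta_+}\le Ce^{-cM}\chi_K .
\]
Split the integral in \eqref{eq:smooth} at $t=M$, apply Blackwell's theorem for $t\le M$, and then let $M\to\infty$. This gives $\int_u^{u+\Delta}H=(\Delta/m)\int h+o(\chi_K)$ along any sequence $u\to\infty$. Now let $\Delta\to0$ in \eqref{eq:mono}.
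\end{proof}

\end{document}
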